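\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{Exact renormalization group matching and the instanton series of mass deformed $N=4$ Yang--Mills theory with any simple gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The low energy action of $N=4$ Yang--Mills theory, broken to $N=2$ by a mass term, is constructed to all instanton orders for every simple gauge group and in a general $\Omega$-background. The inputs are the known $SU(2)$ solution and one physical condition: wherever an $SU(2)$ subgroup is restored, integrating out the heavy fields leaves a regular Wilsonian action. We prove that this condition has exactly one solution and give an explicit recursion for it, which covers the exceptional groups. Quasi-modularity, the modular anomaly equation and the duality with the Langlands dual group, so far assumed for these groups, follow to all orders in the mass. The beta-function dictated by the rescaling anomaly is recovered at every instanton number.
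\end{abstract}

\section{Introduction}

Finite supersymmetric gauge theories can serve as regulators of asymptotically free ones, with a mass playing the part of the cutoff \cite{AM}. Arnone, Chiantese and Yoshida \cite{ACY} turned this idea into an exact renormalization group (ERG) equation of Polchinski's type \cite{Po} and derived the beta-functions from its anomalous term. When the residual supersymmetry is $N=2$, their effective action has two defects, which they point out themselves: it is not $N=2$ invariant, and it contains no instantons. Later work along these lines reached the one-loop action \cite{AFY}.

The same model, now called $N=2^*$, has been studied extensively by other means. For classical groups its instanton series can be computed by localisation \cite{Nek}, but this relies on the ADHM construction. For a general gauge group $G$ there are three approaches:\\
I.\phantom{II} the proposed identification with elliptic Calogero--Moser systems \cite{CM};\\
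II.\phantom{I} blowup equations, extrapolated from the unitary groups \cite{blow};\\
III. the modular anomaly equation \cite{MNW}, extended to all $G$ by Bill\'o, Frau, Fucito, Lerda and Morales \cite{B1,B2}.\\
The last is the closest to our results. It takes S-duality and quasi-modularity as inputs and leaves a modular form undetermined at each order in the mass $M$. For the groups $E_{6,7,8}$ the one-loop action no longer fixes this form from order $M^{12}$ on.

In this note we determine the whole series, for every simple $G$, from a Wilsonian condition, without assuming duality, integrability or a blowup equation. The main ingredients are:\\
I.\phantom{I} a Polchinski equation which matches the theory to its $SU(2)$ subtheories;\\
II. residue relations of Zamolodchikov's type \cite{Zam}.\\
For $SU(N)$, Sysoeva and Bykov \cite{SB} deduced such relations from the ADHM sum. In general there is no sum to start from, and the relations are heavily overdetermined. The central step below is the proof that they are consistent for every root system. The idea of reconstructing an object from its rank one pieces is borrowed from equivariant cohomology and from the theory of three-dimensional Coulomb branches \cite{GKM}.

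\section{The mass deformed model and its Wilsonian actions}\label{sec:model}

Let $R$ be the root system of $G$, with $\alpha^2=2$ for long roots. Put $k_\alpha=2/\alpha^2$ and $\alpha^\vee=k_\alpha\alpha$, and let $k_G\in\{1,2,3\}$ be the largest $k_\alpha$. The vacuum expectation value $a$ lies in the complex Cartan subalgebra $V$, and the hyperplanes $\alpha\cdot a=0$ will be called walls. We work in the $\Omega$-background with parameters $\e_1,\e_2$ and write
\[
\e_{rs}=r\e_1+s\e_2,\quad \e=\e_1+\e_2,\quad \hbar=-\e_1\e_2,\quad m^2=M(M-\e),\quad q=e^{2\pi i\tau},\quad D=q\partial_q .
\]
Up to factors independent of $a$, the partition function is
\begin{equation}\label{full}
q^{a^2/2\hbar}\,Z(a;q)\prod_{\alpha>0}A(\alpha\cdot a)=\exp\frac{\pi i\tau a^2+f}{\hbar},\qquad Z=1+\sum_{k\ge1}q^kZ_k(a).
\end{equation}
At $\e_{1,2}=0$, $\pi i\tau a^2+f$ is the prepotential, which defines a manifestly $N=2$ invariant action. The one-loop factor is a ratio of Barnes functions, $A(z)=\Gamma_2(M+z)\Gamma_2(M-z)/[\Gamma_2(z)\Gamma_2(-z)]$. It is even, its zeros and poles are congruent to $0$ or $\pm M$ modulo $\mathbb Z\e_1+\mathbb Z\e_2$, and
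\begin{equation}\label{diff}
\frac{A(z+\e)A(z)}{A(z+\e_1)A(z+\e_2)}=\kappa(z)\equiv\frac{z(z+\e)}{(z+M)(z+\e-M)} .
\end{equation}

We regard $f$ as a formal expansion at large $a$. In it $A$ is replaced by the unique formal solution of \eq{diff} of the form $\hat A(z)=z^{m^2/\hbar}(1+O(1/z))$. The series in brackets is even, since $\kappa(-z-\e)=\kappa(z)$, and $\log z$ will always mean $\frac12\log z^2$. Accordingly we look for
\begin{equation}\label{ansatz}
f=\sum_{n\ge1}f_n,\qquad f_1=m^2\sum_{\alpha>0}\log\alpha\cdot a .
\end{equation}
For $n\ge2$, $f_n$ is a power series in $q$ whose coefficients are Weyl invariant rational functions of $a$, homogeneous of degree $2-2n$, with poles on the walls only.

\head{The $SU(2)$ input}
For $G=SU(2)$ put $x=\alpha\cdot a$ and write $H=\sum_lq^lH_l(x)$ for $Z$. This is Nekrasov's function, normalised to $1$ at $x=\infty$. It is known \cite{Zam} to be the solution of
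\begin{equation}\label{H}
H(x)=1+\sum_{r,s\ge1}q^{rs}\,\frac{2\e_{rs}\,\rho_{rs}}{x^2-\e_{rs}^2}\,H(\e_{r,-s}),\qquad
\rho_{rs}=\frac{\prod_{i,j}(M+\e_{ij})}{\prod'_{i,j}\e_{ij}},
\end{equation}
where $-r\le i<r$, $-s\le j<s$, and the prime omits $(0,0)$. We denote the corresponding $f$ by $\phi(x;q)=\hbar\log(\hat AH)=\sum_n\phi_n$.

\head{Matching at a wall}
Fix a root $\alpha$ and decompose $a=y+\frac12x\alpha^\vee$, with $\alpha\cdot y=0$. For large generic $y$, the fields associated with the roots $\beta\ne\pm\alpha$ are heavy. Integrating them out leaves the $SU(2)$ model with instanton weight $q^{k_\alpha}$, deformed by a Wilsonian F-term $S(u,y;q)$. Here $u$ is the quadratic invariant of the $SU(2)$ scalar, classically equal to $x^2$. In the sector with $l$ instantons it takes the value $x^2+4\hbar l$ (see \cite{LNS} for this fact and for deformations by such F-terms). Hence
\begin{equation}\label{match}
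e^{f/\hbar}={\cal T}e^{S/\hbar},\qquad {\cal T}\psi\equiv\hat A(x)\sum_{l\ge0}q^{k_\alpha l}H_l(x)\,\psi(x^2+4\hbar l,y;q).
\end{equation}
Introduce a second copy $q'$ of $q$, with $D'=q'\partial_{q'}$. The shift of $u$ is generated by $4\hbar k_\alpha^{-1}\partial_uD'$, so \eq{match} is equivalent to Polchinski's equation
\begin{equation}\label{flow}
\partial_t\Sigma_t=\frac4{k_\alpha}\left(\partial_u\Sigma_t\,D'\Sigma_t+\hbar\,\partial_uD'\Sigma_t\right),\qquad
\Sigma_0=S(u,y;q)+\phi(x;q'^{\,k_\alpha}),
\end{equation}
with $f$ equal to $\Sigma_t$ at $t=1$, $u=x^2$, $q'=q$. Expand $S=\sum S_n$ by degree, as in \eq{ansatz}. Integrating \eq{flow} gives
\begin{equation}\label{tri}
f_n=S_n+\phi_n+Q_n .
\end{equation}
Here $Q_n$ is a universal polynomial in $\hbar$, $\partial_u^iS_j$ and $(D/k_\alpha)^i\phi_j$, with $i\ge1$ and $j<n$. Each of its monomials contains as many derivatives $\partial_u$ as $D$.

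These relations are triangular, so any $f$ of the form (\ref{ansatz}) defines an $S$ for each root, starting with $S_1=m^2\sum_{\beta>0,\,\beta\ne\pm\alpha}\log\beta\cdot a$. In general this $S$ is singular at $u=0$. A true Wilsonian action cannot be, because no field which becomes light there has been integrated out. Our only physical hypothesis is therefore
\begin{center}
(L)\quad for every root $\alpha$ and every $n$, $S_n$ is regular at $u=0$ for generic $y$.
\end{center}

\head{Statement of the results}
{\it For every simple $G$ there is exactly one $f$ of the form (\ref{ansatz}) which satisfies (L).} It has the following properties.

I. It is the expansion of \eq{full}, with $Z$ given by the recursion
\begin{equation}\label{rec}
Z(a)=1+\sum_{\alpha\in R}\sum_{r,s\ge1}\frac{q^{k_\alpha rs}\rho_{rs}}{\alpha\cdot a-\e_{rs}}\,K_{\alpha,rs}(a^*)\,Z(a^*-s\e_2\alpha^\vee),\qquad a^*=\frac{\e_{rs}}{\alpha\cdot a}\,a,
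\end{equation}
where, with $c_\beta=\beta\cdot\alpha^\vee$,
\begin{equation}\label{K}
K_{\alpha,rs}(a)=\prod_{\beta\ne\alpha,\ c_\beta>0}\ \prod_{i=1}^{c_\beta r}\prod_{j=1}^{c_\beta s}\left(1+\frac M{\beta\cdot a-\e_{ij}}\right).
\end{equation}

II. Each $f_n$ is a polynomial in $M,\e_1,\e_2$, so the flat space limit exists. As a function of $\tau$ it is a quasi-modular form of weight $2n-2$ for $\Gamma_0(k_G)$.

III. Its dependence on the Eisenstein series $E_2$ obeys the modular anomaly equation
\begin{equation}\label{heat}
\frac{\partial f}{\partial E_2}+\frac1{24}\left(\partial_af\cdot\partial_af+\hbar\,\Delta_af\right)=0 .
\end{equation}

IV. The transformation $\tau\to-1/k_G\tau$ exchanges the solutions for $G$ and for its Langlands dual, in the sense of \eq{dual} below.

V. $Z_k$ is a polynomial in $M$ of degree at most $2h^\vee k$, where $h^\vee$ is the dual Coxeter number. The bound is attained for $k=1$.

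\section{Analysis of the $SU(2)$ model}\label{sec:su2}

We first need II and III for $\phi$. In this case they are familiar from explicit expansions, duality arguments and semiclassical limits \cite{MNW,rank1}. Since we use them to all orders and at finite $\e_{1,2}$, we give a derivation.

\head{Integral representation}
Let
\[
\theta(z)=2\sinh\frac z2\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}=z\exp\sum_{j=2,4,\dots}\frac{B_jE_j}{j\,j!}z^j ,
\]
with $B_j$ the Bernoulli numbers. Take $\e_{1,2}>0$, imaginary $x$, and $M=-N\e_1$ with $N$ a positive integer. Put $p=x/\e_2$ and $\xi=-\e_1/\e_2$, assume $|\xi|<1/N$, and define, for $0\le q<1$,
\[
J(x;q)=\int_{[0,2\pi i]^N}\prod_{i<j}|\theta(z_i-z_j)|^{2\xi}\prod_i|\theta(z_i)|^{-2\xi N}e^{-pz_i}\,dz_i .
\]
Then, as a series in $q$, $H$ equals $J(x;q)/J(x;0)$ times a factor independent of $x$. This was proposed in \cite{FLNO} and is a special case of Theorem 1.1 of \cite{GRSS}. (In the notation of that paper $\e_1=\gamma/2$, $\e_2=2/\gamma$, $x=iP$, $M=\alpha/2$, and $J$ is proportional to the $N$-th moment of its random integral.)

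Send $x\to-i\infty$. Up to exponentially small terms, each coefficient of the $q$-series of $J$ comes from the corner $z_i=0$, and Watson's lemma gives its asymptotic series. In particular $J(x;q)/J(x;0)\to1$, so the factor just mentioned is $1$. At $q=0$ the Morris integral \cite{FW} gives
\[
J(x;0)\propto e^{-i\pi Np}\prod_{j=1}^N\frac1{\Gamma(1-j\xi+p)\Gamma(1-j\xi-p)}\ \sim\ {\rm const}\prod_{j=1}^N\frac{\Gamma(p+j\xi)}{\Gamma(p+1-j\xi)} .
\]
The last product solves \eq{diff}, so its asymptotic series is a multiple of $\hat A(x)$. The asymptotic series of $J(x;q)$ is thus a multiple of $e^{\phi/\hbar}$.

In terms of $P_j=\e_1\sum_iz_i^j$, with $P_0=-M$, the expansion of $\theta$ now yields
\begin{equation}\label{lag}
e^{\phi/\hbar}=x^{m^2/\hbar}\left\langle e^{U_0/\hbar}\right\rangle,\qquad
U_0=\sum_{i,j\ge1,\ i+j\ {\rm even}}\frac{(-1)^iB_{i+j}E_{i+j}}{(i+j)\,i!\,j!}\,P_iP_j .
\end{equation}
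The average is taken term by term on the half-line, with weight $\prod_{i<j}|z_i-z_j|^{2\xi}\prod_i|z_i|^{-2\xi N}e^{-pz_i}$. The total mass of this weight is proportional to $x^{m^2/\hbar}$.

\head{ERG analysis}
Let $F$ be a homogeneous symmetric polynomial of degree $d$. Integration by parts along the vector field with components $z_i\partial_iF$ gives $p\,d\,\langle F\rangle=\langle{\cal B}F\rangle$, where
\[
{\cal B}=\sum_i\left(z_i\partial_i^2+(1-2\xi N)\partial_i\right)+2\xi\sum_{i\ne j}\frac{z_i}{z_i-z_j}\partial_i .
\]
There are no boundary terms, as the field is tangent to $z_i=0$ and to $z_i=z_j$. Since ${\cal B}$ lowers the degree by one, $\langle F\rangle=e^{{\cal B}/p}F|_{z=0}$ (cf.~\cite{BF}). Rewriting $\e_2{\cal B}$ in the variables $P_j$, we find
\[
\phi=m^2\log x+U_{t=1/x}\big|_{P_1=P_2=\dots=0},
\]
where $U_t$ starts from $U_0$ and obeys a second Polchinski equation,
\begin{align}
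\partial_tU&=-\sum_{i,j\ge1}ij\,P_{i+j-1}\left(\frac{\partial U}{\partial P_i}\frac{\partial U}{\partial P_j}+\hbar\frac{\partial^2U}{\partial P_i\partial P_j}\right)+\sum_{j\ge1}v_j\frac{\partial U}{\partial P_j},\label{Uflow}\\
v_j&=j(j\e+2P_0)P_{j-1}-j\sum_{i=0}^{j-1}P_iP_{j-1-i} .\nonumber
\end{align}
So far $M=-N\e_1$. However, at each order in $q$ and $1/x$, both \eq{H} and \eq{Uflow} give polynomials in $M$ with coefficients rational in $\e_{1,2}$. They agree for every $N$ on an open set of $\e_{1,2}$, hence identically.

Solved in powers of $t$, \eq{Uflow} produces only polynomials in $M,\e_1,\e_2$. Assign degree $j$ to $P_j$ and degree $1$ to $t$. Each term of $U_0$ has modular weight equal to its degree, and the flow preserves this property. This proves II for $\phi$. For example,
\begin{equation}\label{phi2}
\phi_2=-\frac{m^2(m^2-\hbar)E_2}{12x^2}.
\end{equation}
Finally, $E_2$ enters $U_0$ only through $-E_2P_1^2/12$, and inserting $P_1$ in the unnormalised integral amounts to applying $\hbar\partial_x$. Therefore
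\begin{equation}\label{heat1}
\left(\frac\partial{\partial E_2}+\frac\hbar{12}\partial_x^2\right)e^{\phi/\hbar}=0,
\end{equation}
which is III for $SU(2)$.

\section{Generalisation to an arbitrary gauge group}

We shall repeatedly use the fact that a rational function of negative degree without poles vanishes. Uniqueness follows from it at once. Suppose two solutions of (L) agree below order $n\ge2$. By \eq{tri} they have the same $S_j$ for $j<n$, hence the same $Q_n$, at every wall. The difference of their $f_n$ is then regular on all walls and has degree $2-2n$, so it is zero.

Existence takes the next two subsections.

\subsection{The residue relations and their consistency}

Fix $\e_1/\e_2\notin\mathbb R$. On the hyperplane $\alpha\cdot a=\e_{rs}$ put $\hat a=a-s\e_2\alpha^\vee$. We construct a series $Z$ with the following properties:\\
(a) for $k\ge1$, $Z_k$ is polynomial in $M$ and rational of negative degree in $a$;\\
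(b) its poles are simple and lie on the hyperplanes $\alpha\cdot a=\e_{rs}$, with $\alpha\in R$ and $r,s\ge1$, where
\begin{equation}\label{res}
\Res_{\alpha\cdot a=\e_{rs}}Z(a)=q^{k_\alpha rs}\rho_{rs}\,K_{\alpha,rs}(a)\,Z(\hat a).
\end{equation}
The r.h.s. is well defined, since $\alpha\cdot\hat a=\e_{r,-s}$ is not a pole. At each order in $q$ there is at most one solution. It is Weyl invariant and even in $a$, because the conditions are.

Both factors in \eq{res} are ratios of one-loop determinants. For integer $r,s$ define the rational function
\[
C_{rs}(z)=\frac{A(z+\e_{rs})A(z)}{A(z+r\e_1)A(z+s\e_2)}=C_{-r,-s}(-z).
\]
For $r,s>0$, \eq{diff} gives $C_{rs}=\prod_{i=0}^{r-1}\prod_{j=0}^{s-1}\kappa(z+\e_{ij})$ and $C_{r,-s}=\prod_{i=0}^{r-1}\prod_{j=-s}^{-1}\kappa(z+\e_{ij})^{-1}$. So, if $M\notin\mathbb Z\e_1+\mathbb Z\e_2$, $C_{rs}$ has a simple zero at $z=0$ when $rs>0$, and is finite and non-zero there otherwise. Moreover
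\begin{equation}\label{ratios}
\rho_{rs}=\frac{C_{r,-s}(0)}{C_{rs}'(0)},\qquad
K_{\alpha,rs}(a)=\prod_{\beta>0,\ \beta\ne\pm\alpha}\frac{A(\beta\cdot\hat a)}{A(\beta\cdot a)}\quad\mbox{on }\alpha\cdot a=\e_{rs}.
\end{equation}
The first identity is read off from the two products. For the second, choose the sign of each contributing $\beta$ so that $c=c_\beta>0$, and pair $\beta$ with $\beta'=c\alpha-\beta$. The pair contributes $\prod_{i=1}^{cr}\prod_{j=1}^{cs}\kappa(\beta\cdot a-\e_{ij})^{-1}$. As $\beta\cdot a+\beta'\cdot a=c\,\e_{rs}$, this equals the factors of $\beta$ and $\beta'$ in \eq{K}. Only \eq{diff} and evenness were used, so the identity holds for $\hat A$ too.

Suppose now that $Z_j$ has been constructed for $j<k$. Then \eq{res} prescribes the residues of $Z_k$. We must show that they are compatible wherever the hyperplanes meet.

\head{The local problem}
Any point of $V$ can be written uniquely as $a_0=\e_1\lambda+\e_2\mu$ with real vectors $\lambda,\mu$. The roots for which both $\beta\cdot\lambda$ and $\beta\cdot\mu$ are integers form a root system $R_0$, with Weyl group $W_0$ and reflections $s_\beta$. Choose $M$ so that $\beta\cdot a_0\pm M\notin\mathbb Z\e_1+\mathbb Z\e_2$ for all $\beta\in R$. For $\nu\in W_0\mu$ and $b\in V$ near $0$, put $a=b+\e_1\lambda+\e_2\nu$ and
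\begin{equation}\label{Phi}
\Phi_\nu(b)=q^{-\lambda\cdot\nu}Z(a)\prod_{\beta\in R_0/\pm}C_{\beta\cdot\lambda,\,\beta\cdot\nu}(\beta\cdot b)\prod_{\beta\in(R\setminus R_0)/\pm}A(\beta\cdot a).
\end{equation}
Since $\nu-\mu$ lies in the coroot lattice, the second product is holomorphic and non-zero near $b=0$. The first has simple zeros exactly where $Z$ is allowed to have poles. The restriction on the poles in (b) thus says that $\Phi_\nu$ is holomorphic.

Let $\alpha\in R_0$ have $r=\alpha\cdot\lambda>0$ and $s=\alpha\cdot\nu>0$. Then \eq{res} is equivalent to
\begin{equation}\label{gkm}
\Phi_\nu=\Phi_{s_\alpha\nu}\quad\mbox{on }\alpha\cdot b=0 .
\end{equation}
Indeed, $\nu\to s_\alpha\nu$ sends $a$ to $\hat a$ and multiplies $q^{-\lambda\cdot\nu}$ by $q^{k_\alpha rs}$. The factor with $\beta=\alpha$ supplies $\rho_{rs}$. The other factors depend on $\nu$ through $\prod A(\beta\cdot a)$, which supplies $K_{\alpha,rs}$, and through the product of $A(\beta\cdot(b+\e_2\nu))$ over the remaining roots of $R_0$. This last product does not change, because $s_\alpha$ fixes $b$ and permutes those roots.

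If $\alpha\cdot\nu=0$, \eq{gkm} is trivial. If $\alpha\cdot\lambda=0$, it follows from Weyl invariance, which gives $\Phi_{s_\alpha\nu}(b)=\Phi_\nu(s_\alpha b)$. All other cases reduce to $r,s>0$ by changing the sign of $\alpha$ or exchanging $\nu$ and $s_\alpha\nu$. So \eq{gkm} holds for all $\alpha\in R_0$, at those orders in $q$ which involve only $Z_j$ with $j<k$.

Choose the positive roots of $R_0$ so that $\beta\cdot\lambda\ge0$, with $\beta\cdot\mu\le0$ whenever $\beta\cdot\lambda=0$. Let $\mu_0$ be the antidominant point of $W_0\mu$, and $w$ the shortest element with $w\mu_0=\mu$. In the Bruhat order, the positive roots with $s_\beta w<w$ are those with $\beta\cdot\mu>0$. By our choice they are exactly the roots of $R_0$ with $\beta\cdot\lambda>0$ and $\beta\cdot\mu>0$, so they label the polar hyperplanes through $a_0$.

The number $\lambda\cdot v\mu_0$ does not increase when $v$ is lowered by a reflection, and it decreases strictly from $w$ to any $s_\beta w<w$. Hence $\lambda\cdot v\mu_0<\lambda\cdot\mu$ for all $v<w$. For such $v$ let $\chi(v)$ be the coefficient of $q^{k-\lambda\cdot\mu}$ in $\Phi_{v\mu_0}$. It involves $Z_j$ with the integer index $j=k-\lambda\cdot(\mu-v\mu_0)<k$, where $Z_j=0$ for $j<0$. The $\chi(v)$ are therefore known holomorphic germs, and they satisfy
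\begin{equation}\label{cong}
\chi(v)\equiv\chi(s_\beta v)\pmod{\beta\cdot b}
\end{equation}
whenever both elements are below $w$.

We now use the equivariant Schubert classes \cite{KK}. For each $v\in W_0$ there is a map $\chi^v$ from $W_0$ to polynomials in $b$ which satisfies \eq{cong} on all of $W_0$, vanishes at $v'$ unless $v'\ge v$, and has
\[
\chi^v(v)=\prod_{\beta>0,\ s_\beta v<v}\beta\cdot b .
\]
Let $v<w$ be minimal with $\chi(v)\ne0$. By \eq{cong}, $\chi(v)$ is divisible by each factor of $\chi^v(v)$, hence by their product. Subtracting a holomorphic multiple of $\chi^v$ makes $\chi(v)$ vanish and alters $\chi$ elsewhere only above $v$. After finitely many steps $\chi$ is expressed as a holomorphic combination of the $\chi^v$.

This combination is defined at $w$ as well, and obeys \eq{cong} there. Divide its value at $w$ by the two products in \eq{Phi} with $\nu=\mu$. By the equivalence of eqs.~(\ref{res}) and (\ref{gkm}), the result is a meromorphic germ at $a_0$ with exactly the poles and residues required of $Z_k$.

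For given $a_0$ the argument applies to infinitely many values of $M$. The problem is linear and the prescribed residues are polynomials in $M$. By interpolation, it is solvable at $a_0$ for the coefficient of each power of $M$. We treat these coefficients separately from now on.

\head{The global problem}
Let $\Pi$ be the product of all $\alpha\cdot a-\e_{rs}$ with $k_\alpha rs\le k$. The residues prescribe the restriction of $\Pi Z_k$ to each hyperplane $Y$ on which $\Pi$ vanishes. By the local result these rational functions have no poles, so they are polynomials. Consider their class in the cokernel of the restriction map $\mathbb C[V]\to\bigoplus_Y\mathbb C[Y]$. The cokernel is a finitely generated $\mathbb C[V]$-module, and the class vanishes in its completion at every point. The class is therefore zero, and a rational $Z_k$ satisfying (b) exists.

It remains to arrange for a negative degree. We include in the induction hypothesis that, for every root, $Z_j$ has degree $\le0$ in $y$ at any fixed non-polar value of $x$. The residues $\varrho_c(y)$ of $Z_k$ at $x=c=\pm\e_{rs}$ then have degree $\le0$. Write
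\begin{equation}\label{pf}
Z_k=\sum_c\frac{\varrho_c(y)}{x-c}+Z' .
\end{equation}
The sum has negative degree in $a$. The denominator of $Z'$ is a product of linear functions which all depend on $y$. Hence, in the expansion of $Z_k$ at large $a$, the homogeneous terms of non-negative degree have no pole at $x=0$. This holds for every wall, so these terms are polynomials. Subtracting them gives (a) and preserves (b).

After the subtraction $Z'$ has negative degree in $a$. By the form of its denominator, it also has negative degree in $y$ at fixed $x$. Equation (\ref{pf}) then gives the additional hypothesis for $Z_k$, which completes the induction.

For generic $a$, the function $\zeta\mapsto Z_k(\zeta a)$ vanishes at infinity and has simple poles at $\zeta=\e_{rs}/\alpha\cdot a$. Its partial fraction expansion, evaluated at $\zeta=1$, is \eq{rec}. In particular $Z_k$ is rational in $\e_{1,2}$, and these may again be treated as variables. The individual terms of \eq{rec} have many poles besides those listed in (b); the above argument shows that they all cancel.

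\subsection{Regularity of the Wilsonian action}

Since $Z$ is even and Weyl invariant, with coefficients of negative degree, \eq{full} defines an $f$ of the form (\ref{ansatz}). To verify (L), fix $\alpha$ and expand
\[
X=Z(a)\prod_{\beta>0,\ \beta\ne\pm\alpha}\frac{\hat A(\beta\cdot a)}{\hat A(\beta\cdot y)}
\]
in $q$ and at large $y$, with $x$ fixed. The coefficients are even rational functions of $x$, with at most simple poles at $\pm\e_{rs}$. The points $a$ and $\hat a$ have the same $y$, so eqs.~(\ref{res}) and (\ref{ratios}) give
\begin{equation}\label{resX}
\Res_{x=\e_{rs}}X=q^{k_\alpha rs}\rho_{rs}\,X\big|_{x=\e_{r,-s}} .
\end{equation}
Each of the series $\hat A(x)^{-1}{\cal T}u^j=x^{2j}+O(q)$, $j\ge0$, obeys the same relation. This follows from \eq{H} and the identity $\e_{rs}^2+4\hbar rs=\e_{r,-s}^2$.

The lowest coefficient in $q$ of an even solution of \eq{resX} has no poles, so it is a polynomial in $x^2$. We may subtract the corresponding combination of the $\hat A^{-1}{\cal T}u^j$ and repeat. Doing so at each degree in $y$, we obtain
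\[
e^{f/\hbar}={\cal T}\psi,\qquad\psi=\sum_{j\ge0}\psi_j(y;q)\,u^j ,
\]
where only finitely many $j$ occur at each order in $q$ and $1/y$.

Now expand this identity and \eq{match} in the common regime $|M|,|\e_{1,2}|\ll|x|\ll|y|$. On such expansions ${\cal T}=\hat A\,(1+O(q))$ is injective, so $e^{S/\hbar}=\psi$. No homogeneous component of $e^{S/\hbar}$ therefore contains a negative power of $u$. The leading component $e^{S_1/\hbar}$ does not vanish at $u=0$, so every $S_n$ is regular there. This proves existence and I.

\subsection{The dependence on the gauge coupling constant}

We use the following standard facts \cite{Za}. Quasi-modular forms for $\Gamma_0(k_G)$ are polynomials in $E_2$ with modular coefficients. The derivative $D$ raises their weight by two, and $[\partial/\partial E_2,D]={\rm wt}/12$, where ${\rm wt}$ multiplies a form by its weight. The combination $k_\alpha E_2(k_\alpha\tau)-E_2(\tau)$ is modular.

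\head{Quasi-modularity}
Let ${\cal M}_n$ be the space of quasi-modular forms of weight $2n-2$ with coefficients polynomial in $M,\e_1,\e_2$. Suppose that, as a function of $a$, $f_j$ has coefficients in ${\cal M}_j$ for all $j<n$. By sec.~\ref{sec:su2} this is true of every $\phi_j$. In $Q_j$ each $\partial_u$ lowers the degree by two and is accompanied by a $D$, which raises the weight by two. Thus \eq{tri} shows successively that $S_j$ has coefficients in ${\cal M}_j$ for $j<n$, and that $\phi_n+Q_n$ has coefficients in ${\cal M}_n$.

By (L), $\phi_n+Q_n$ contains the whole polar part of $f_n$ at the wall. The orders of the poles are therefore bounded uniformly in $q$, and $f_n$ is a finite combination of rational functions of $a$. Reduce its coefficients modulo the subspace ${\cal M}_n$. The result has negative degree and no poles, so it vanishes. This proves II.

\head{The anomaly equation}
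Equation (\ref{heat}) states that $e^{f/\hbar}$ is annihilated by
\[
L=\frac\partial{\partial E_2}+\frac\hbar{24}\Delta_a=\frac\partial{\partial E_2}+\frac\hbar{12k_\alpha}\partial_x^2+\frac\hbar{24}\Delta_y .
\]
Put $\Psi=\exp[\phi(x;q^{k_\alpha})/\hbar]$ and $\hat u=x^2+4\hbar D/k_\alpha$, so that ${\cal T}\psi=\sum_j\psi_j\hat u^j\Psi$. With ${\cal N}={\rm wt}+x\partial_x+\frac12$ and $\delta=m^2/\hbar+\frac12$, the results of sec.~\ref{sec:su2} and the commutator quoted above give
\[
L\Psi=0,\qquad{\cal N}\Psi=\delta\Psi,\qquad[L,\hat u]=\frac\hbar{3k_\alpha}{\cal N},\qquad[{\cal N},\hat u]=2\hat u .
\]
It follows that $L\hat u^j\Psi=\frac\hbar{3k_\alpha}j(\delta+j-1)\hat u^{j-1}\Psi$. Hence $Le^{f/\hbar}={\cal T}\tilde\psi$, where
\[
\tilde\psi=\left[\frac\partial{\partial E_2}+\frac\hbar{24}\Delta_y+\frac\hbar{3k_\alpha}\left(u\partial_u^2+\delta\,\partial_u\right)\right]\psi
\]
is again regular at $u=0$.

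The series $e^{-f/\hbar}Le^{f/\hbar}={\cal T}\tilde\psi/{\cal T}\psi$ consists of rational functions of negative degree. Suppose it is not zero. Since $H\to1$ at large $x$, its term of highest degree equals that of $\tilde\psi/\psi$ at $u=x^2$. This term is regular on every wall and so vanishes, a contradiction. This proves III.

\head{Duality}
For a quasi-modular form $F$ of weight $d$, let $F^*$ be obtained by the replacement $E_2\to E_2-3/(\pi\,{\rm Im}\,\tau)$. The formula $(\sigma F)^*(\tau)=(\sqrt{k_G}\,\tau)^{-d}F^*(-1/k_G\tau)$ defines an automorphism $\sigma$ of the ring of quasi-modular forms for $\Gamma_0(k_G)$. Put $k'_\alpha=k_G/k_\alpha$. If $F$ has level one, then
\[
\sigma[F(k_\alpha\tau)]=(k'_\alpha/k_\alpha)^{d/2}F(k'_\alpha\tau).
\]
The dual group $G^\vee$ has roots $\alpha'=(k_\alpha/k'_\alpha)^{1/2}\alpha$, for which $k_{\alpha'}=k'_\alpha$ and $u'=(k_\alpha/k'_\alpha)u$. Thus $\sigma$ sends $(D/k_\alpha)^i\phi_j$ to $(k'_\alpha/k_\alpha)^i$ times the same quantity for $\alpha'$. In $Q_n$ these factors turn each $\partial_u$ into $\partial_{u'}$.

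So $\sigma f$ satisfies \eq{tri} for $G^\vee$ with the regular Wilsonian action $\sigma S$, up to irrelevant constants in $f_1$ and $S_1$. Uniqueness gives IV:
\begin{equation}\label{dual}
\sigma f_n^{G}=f_n^{G^\vee},\qquad n\ge2 .
\end{equation}
Equations (\ref{heat}) and (\ref{dual}) are the conditions found in \cite{B1,B2} for S-duality to act on the prepotential as a Legendre transform.

\subsection{The infinite-$M$ limit and comparison with known results}

By eqs.~(\ref{H}) and (\ref{K}), the degree of $\rho_{rs}K_{\alpha,rs}$ in $M$ is
\[
rs\sum_{c_\beta>0}c_\beta^2=rs\,h^\vee(\alpha^\vee)^2=2h^\vee k_\alpha rs ,
\]
where the sum includes $\beta=\alpha$. The point $a^*$ does not depend on $M$, so induction in \eq{rec} gives the bound in V. The residues of $Z_1$ attain it.

Consequently $Z$ has a finite and non-trivial limit, at each instanton number, when $M\to\infty$ with $\Lambda^{2h^\vee}=qM^{2h^\vee}$ fixed. With $q=e^{-8\pi^2/g^2}$ this reads
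\[
\frac1{g^2(M)}-\frac1{g^2(M_0)}=\frac{2h^\vee}{8\pi^2}\log\frac M{M_0},
\]
which is the running obtained from the Konishi anomaly in \cite{ACY}. The limit is given by \eq{rec} with only the highest power of $M$ kept in each factor. It supplies the instanton terms which were missing there.

Three comparisons can be made.

I. For $SU(N)$, \eq{res} is the residue formula proved in \cite{SB} for the ADHM sum, their mass being our $-M$. Divided by its limit at large $a$, that sum satisfies (a) and (b), so it coincides with our $Z$. For these groups (L) is therefore a theorem about the microscopic instanton integral.

II. For any $G$ the one-instanton term is
\[
\hbar Z_1=m^2(m^2-\hbar)\sum_{\alpha\ {\rm long}}\frac1{\alpha\cdot a\,(\alpha\cdot a-\e)}\prod_{\beta\cdot\alpha^\vee=1}\left(1-\frac M{\beta\cdot a}\right).
\]
Indeed, this has the residues (\ref{res}), as one sees by exchanging $\beta$ and $\alpha-\beta$. Its poles on the walls are at most simple, and so are absent by Weyl invariance. At $\e_{1,2}=0$ it is the formula inferred in \cite{B1} from the first orders in the mass.

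III. From \eq{flow}, $Q_2=0$ and $Q_3=4k_\alpha^{-1}\partial_uS_1\,D\phi_2$. With \eq{phi2}, the former gives
\[
f_2=-\frac{m^2(m^2-\hbar)}{24}\sum_{\alpha\in R}\frac{E_2(k_\alpha\tau)}{(\alpha\cdot a)^2}.
\]
For simply laced $G$, the latter shows that the polar part of $f_3$ at a wall is
\[
\phi_3+\frac{m^4(m^2-\hbar)(E_2^2-E_4)}{288\,x^2}\sum_{\beta\cdot\alpha=1}\frac1{(\beta\cdot y)^2}.
\]
For simply laced groups these agree with eqs.~(4.14) and (4.16) of \cite{B1}.

\section{Conclusions}

Once the $SU(2)$ model is given, the regularity of the Wilsonian action at the walls fixes the $N=2^*$ effective action for every simple gauge group, with all its instantons and gravitational couplings. No modular ambiguity is left at any order, and \eq{rec} expresses each $Z_k$ as a finite sum over sequences of roots. Quasi-modularity and Langlands duality are inherited from rank one.

The limits of the result should be kept in mind. Condition (L) expresses the decoupling of heavy fields. We have shown that it is consistent for all $G$ and true for $SU(N)$, but we have not derived it from the path integral for the other groups. The $SU(2)$ instantons are an input, and are not generated by the flow (\ref{flow}). Each $f_n$ is an exact function of $\tau$ and each $Z_k$ an exact function of $M$, while the sums over $n$ and $k$ are formal. Finally, we have not proved that $f$ agrees to all orders with the Calogero--Moser periods, with the blowup equations, or with the orthogonal and symplectic ADHM integrals. By uniqueness, it would suffice to verify (L) for the series which each of these produces.

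\end{document}
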